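\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}

\theoremstyle{definition}
\newtheorem{say}[thm]{}
\newtheorem{exmp}[thm]{Example}
\newtheorem{notation}[thm]{Notation}

\newcommand{\z}{{\mathbb Z}}
\newcommand{\q}{{\mathbb Q}}
\newcommand{\aff}{{\mathbb A}}
\newcommand{\cont}{\operatorname{cont}}
\newcommand{\li}{\operatorname{li}}

\begin{document}

\title[Mordell-Schinzel conjecture]{The Mordell-Schinzel conjecture \\ outside three explicit families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the integer solutions of $xyz=A(x)+B(y)-c$, where $c=A(0)=B(0)\neq 0$, are Zariski dense whenever $\deg A\cdot\deg B\geq 5$, except possibly in three explicit families. In these families one solution with $|x|,|y|>1$ implies density, and we show that such a solution almost always exists. We also settle the bidegrees $(2,2)$, $(3,2)$, and $(n,1)$ for $n\geq 4$.
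\end{abstract}

\maketitle

For which $G\in\z[x,y]$ does $xyz=G(x,y)$ have infinitely many integer solutions? Mordell \cite{Mor52} gave a recursive construction and claimed that it always works, although Jacobsthal \cite{Jac39} had found a quadratic $G$ with only four solutions. Schinzel \cite{Sch15, Sch18} turned the construction into a proof for large classes of polynomials.

\begin{notation}\label{not}
Monomials of $G$ divisible by $xy$ play no role, and if $G(0,0)=0$ then the surface contains the line $x=y=0$. So we study
$$
S=S_{A,B}:=\bigl(xyz=A(x)+B(y)-c\bigr)\subset \aff^3,
$$
where $A,B\in\z[t]$ have degrees $n,m\geq 1$, leading coefficients $a,b$, and the same constant term $c\neq 0$. Put $\bar A(t):=t^nA(1/t)$ and $\bar B(t):=t^mB(1/t)$. Divisors of an integer may have either sign.
\end{notation}

Koll\'ar and Li \cite[Conj.2]{KL} formulated the following.

\begin{conj}[Mordell-Schinzel]\label{conj}
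The set $S(\z)$ is infinite whenever $m,n\geq 3$.
\end{conj}

This is known if $|abc|>1$ \cite[Thm.4]{Sch15}, if $m=n=3$ \cite[Thm.3]{KL}, and if all coefficients are nonnegative. In the last case de Saint Germain and Zhang \cite{SZ} show that $S(\z)$ is Zariski dense for $mn\geq5$. Our main result has no restriction on the signs or sizes of the coefficients.

\begin{thm}\label{main}
Assume that $mn\geq 5$ and that $S(\z)$ is not Zariski dense. Then $|abc|=1$, the set $S(\z)$ is finite, and each of its points has $x=\pm1$ or $y=\pm 1$. Moreover, once the sign of the equation is chosen so that $c=1$, and possibly after interchanging $x$ and $y$, one of the following holds.
\begin{enumerate}
\item The four numbers $A(\pm1), B(\pm1)$ all lie in $\{1,-1\}$.
\item $A(\pm1)\neq 0$ and $N:=\max|A(\pm1)|\geq 2$. Furthermore $b=1$, $4(N^2-1)\mid m$, and $B(d)=\bar B(d)=1$ for every divisor $d$ of $A(1)$ or of $A(-1)$.
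\item $a=b=1$, $m\equiv n\equiv 4\pmod{12}$, and each of $A,\bar A,B,\bar B$ takes the value $-2$ at $\pm1$ and the value $1$ at $\pm2$.
\end{enumerate}
\end{thm}

If neither degree is divisible by 4, only (\ref{main}.1) can occur. Then Conjecture~\ref{conj} holds, with Zariski density, unless $A$ and $B$ both take unit values at all four points $0,1,-1,\infty$. In that case $S(\z)$ is either Zariski dense or has exactly four points.

In low degrees we get complete answers. The case $m=n=2$ is listed as unsettled in \cite{KL}.

\begin{thm}\label{low}
Let $S$ be as in Notation~\ref{not}.
\begin{enumerate}
\item $S(\z)$ is Zariski dense if $mn\geq5$ and either $\min\{m,n\}=1$ or $\max\{m,n\}=3$.
\item If $mn=4$, then $S(\z)$ is finite iff $A(x)+B(y)-c$ is, up to sign, one of
$$
x^2+y^2-2,\qquad x^2+y^2-3,\qquad x^2+y^2\pm x\pm y-1 .
$$
\end{enumerate}
\end{thm}

We do not prove Conjecture~\ref{conj} for every member of the families (\ref{main}.1--3); see Paragraph~\ref{left}. We do show that failures, if there are any, are rare among them. For fixed $m,n\geq3$ and coefficients bounded by $H$, the number of pairs $(A,B)$ with $|abc|=1$ has order $H^{m+n-2}$, and the number in these families has order $H^{m+n-6}$.

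\begin{thm}\label{most}
Fix $n\geq 4$.
\begin{enumerate}
\item Let $B$ have degree $m\geq2$ and $B(0)=1$. There are $C,\kappa>0$, depending only on $B$ and $n$, with the following property. Let $A$ have degree $n$ and $A(0)=1$, and put $A_r:=A+r(t^3-t)$. Then, for $R\geq2$, the set $S_{A_r,B}(\z)$ is Zariski dense for all but at most $CR\exp(-\kappa\sqrt{\log R})$ integers $|r|\leq R$.
\item Fix also $m\geq3$. The number of pairs $(A,B)$ with coefficients bounded by $H$, for which $S_{A,B}(\z)$ is not Zariski dense, is $o(H^{m+n-6})$.
\end{enumerate}
\end{thm}

\begin{say}[Plan of the proof]
A point of $S$ determines a two-sided sequence with $u_0=x$, $u_1=y$ and $u_{k-1}u_{k+1}=P_k(u_k)$, where the polynomials $P_k$ repeat with period 4. For $mn\geq5$, a sequence with one large term grows in such a way that $\log|u_{k+1}|/\log|u_k|$ has irrational limits along even and odd $k$. This yields Zariski density.

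If $|abc|>1$, we get large terms from Gauss's lemma and a convexity inequality; see Proposition~\ref{nonunit}.

The main case is $|abc|=1$. Here `large' depends on the coefficients of $A$ and $B$, so the growth estimate says nothing about sequences that start at $\pm1$. Instead we reduce $P_k$ modulo $t^3-t$. The remainder depends only on $P_k(\pm1)$, and an integer in a given residue class modulo $u^3-u$ cannot be too small. This gives a criterion for growth that involves only $A(\pm1)$ and $B(\pm1)$; see Lemma~\ref{expand}. Outside the three families, it is met within five steps from a suitable point with $x=\pm1$. No computer search is needed for Theorem~\ref{main}.

Theorem~\ref{most} then follows by sieving, since a single solution suffices.
\end{say}

\begin{exmp}
Each of the three families is nonempty. The polynomials $t^n-t^{n-2}+1$ for $n\geq3$ give pairs as in (\ref{main}.1). The pair
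$$
A=t^4+1,\qquad B=t^{12}-4t^{10}-3t^8+13t^6-3t^4-4t^2+1
$$
satisfies (\ref{main}.2), and $A=B=t^4-4t^2+1$ satisfies (\ref{main}.3). We know of no example with $mn\geq5$ where $S(\z)$ is finite.
\end{exmp}

\begin{say}[The recursion]\label{rec}
Set
$$
P_0:=A/c,\quad P_1:=B/c,\quad P_2:=\bar A/a,\quad P_3:=\bar B/b,\quad P_{k+4}:=P_k\quad(k\in\z).
$$
Let $d_k$ be the degree of $P_k$ and $\ell_k$ its leading coefficient. Then
$$
P_k(0)=1,\qquad \ell_k\ell_{k+2}=1,\qquad P_{k+2}(t)=\ell_k^{-1}t^{d_k}P_k(1/t).
$$
Define $u_k,z_k\in\q(x,y)$ by $u_0=x$, $u_1=y$ and
$$
u_{k-1}u_{k+1}=P_k(u_k),\qquad u_ku_{k+1}z_k=P_k(u_k)+P_{k+1}(u_{k+1})-1.
\eqno{(\ref{rec}.1)}
$$
The second equation defines a surface $S_k\subset\aff^3$, and $z_0=z/c$ identifies $S_0$ with $S$. The next lemma restates the isomorphisms of \cite[27]{KV}.
\end{say}

\begin{lem}\label{iso}
Let $K=\z$ if $|abc|=1$, and $K=\q$ otherwise. The ring $R_k:=K[u_k,u_{k+1},z_k]$ does not depend on $k$. Thus all the $S_k$ are isomorphic to $S$ over $K$.
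\end{lem}

Proof. The ring $R_k$ contains
$$
u_{k+2}=u_{k+1}z_k-\frac{P_k(u_k)-1}{u_k},\qquad
u_{k-1}=u_kz_k-\frac{P_{k+1}(u_{k+1})-1}{u_{k+1}},
\eqno{(\ref{iso}.1)}
$$
hence also $g:=u_{k+1}z_{k+1}=u_k+\bigl(P_{k+2}(u_{k+2})-1\bigr)/u_{k+2}$. Modulo $u_{k+1}R_k$ we have $u_ku_{k+2}\equiv1$ and $P_k(u_k)\equiv0$, so $P_{k+2}(u_{k+2})\equiv0$. Therefore $u_{k+2}g\equiv0$, so $g\equiv 0$ and $z_{k+1}\in R_k$. This gives $R_{k+1}\subset R_k$, and the other inclusion is symmetric. \qed

\begin{say}[Logarithmic sizes]\label{logs}
By Lemma~\ref{iso}, every real point of $S$ gives a sequence of real numbers $u_k$. Put $\tau:=\sqrt{mn}$ and, for $u_k\neq0$,
$$
V_k:=\sqrt{d_k}\,\log|u_k|+\frac{\log|\ell_k|}{\sqrt{d_k}} .
$$
Since $\ell_{k-1}\ell_{k+1}=1$, we have
$$
V_{k-1}+V_{k+1}=\sqrt{d_{k+1}}\,\log|P_k(u_k)|=\tau V_k+O(1/|u_k|),
\eqno{(\ref{logs}.1)}
$$
where the last equality holds for large $|u_k|$.

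For $mn\geq5$ let $\lambda>1$ be defined by $\lambda+\lambda^{-1}=\tau$. Suppose that a sequence of points satisfies $V_0\to\infty$ and $V_1/V_0\to\lambda^{\pm1}$. Then
$$
\frac{\log|y|}{\log|x|}\to\frac{mn\pm\sqrt{(mn-2)^2-4}}{2m},
$$
which is irrational. So one monomial of any nonzero polynomial in $x,y$ eventually dominates the others, and the points are Zariski dense in $S$.
\end{say}

\begin{lem}\label{escape}
Let $mn\geq4$. There is a constant $C=C(A,B)$ such that the following hold for every real sequence with $u_ju_{j+1}\neq0$, $V_{j+1}\geq C$ and $V_{j+1}-V_j\geq2$.
\begin{enumerate}
\item $V_{k+1}-V_k\geq1$ for all $k\geq j$.
\item If $mn\geq5$, then $V_{k+1}/V_k\to\lambda$ as $k-j\to\infty$, uniformly in the sequence.
\end{enumerate}
The same holds with the order of the indices reversed.
\end{lem}

Proof. As long as (1) holds, $V_k\geq C+k-j-1$ for $k>j$. For large $C$ this implies that $u_{k+1}\neq0$, and that the absolute values of the error terms in (\ref{logs}.1) add up to less than 1. Since $\tau\geq2$, the differences $V_{k+1}-V_k$ decrease by at most these errors. So (1) follows by induction.

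By (\ref{logs}.1), the numbers $E_k:=V_{k+1}-\lambda V_k$ satisfy $|E_k|\leq\lambda^{-1}|E_{k-1}|+1$ for $k>j$. For $k\geq j+2$ we have $|E_{j+1}|\leq\lambda V_k$, hence $|E_k|/V_k\leq\lambda^{j+2-k}+O\bigl(1/(k-j)\bigr)$. \qed

\begin{cor}\label{dense}
If $mn\geq5$, $|abc|=1$ and $S(\z)$ is infinite, then it is Zariski dense.
\end{cor}

Proof. By (\ref{iso}.1), the values $u_{-1},u_0,u_1,u_2$ determine the point. So there are integral points whose sequence has an arbitrarily large term $u_k$. Since $\tau>2$, (\ref{logs}.1) then shows that $V_{k+1}$ or $V_{k-1}$ is at least $V_k+2$. Thus Lemma~\ref{escape} applies in one of the two directions. Each $(u_{4i},u_{4i+1},z_{4i})$ is an integral point of $S_{4i}=S_0$, and these points are dense by Paragraph~\ref{logs}. \qed

\begin{prop}\label{nonunit}
If $mn\geq5$ and $|abc|>1$, then $S(\z)$ is Zariski dense. If $mn=4$ and $|ab|>1$, then $S(\z)$ is infinite.
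\end{prop}

Proof. For a nonzero Laurent polynomial $f$ over $\q$, let $\cont f$ be the positive generator of the $\z$-module spanned by its coefficients. Define positive rational numbers $\gamma_k$ by
$$
\gamma_0=\gamma_1=1,\qquad \gamma_{k-1}\gamma_{k+1}=\cont P_k(\gamma_kt).
$$
Then $v_k:=u_k/\gamma_k$ satisfy $v_{k-1}v_{k+1}=Q_k(v_k)$ with primitive polynomials $Q_k\in\z[t]$. By Lemma~\ref{iso}, each $f\in\{x,y,z\}$ is a Laurent polynomial over $\q$ in every pair $v_k,v_{k+1}$. Consecutive expansions are related by
$$
f=\sum_i f_i(v_{k+1})\,v_k^{i}=\sum_i f_i(v_{k+1})\,Q_{k+1}(v_{k+1})^i\,v_{k+2}^{-i},
$$
and $\cont(f_iQ_{k+1}^i)=\cont f_i$ by Gauss's lemma. The coefficients are integers for $k=0$, hence for every $k$. Setting $v_r=v_{r+1}=1$ therefore gives a point $p_r\in S(\z)$ for every $r\in\z$.

To estimate these points, put $W_k:=-\sqrt{d_k}\log\gamma_k-\log|\ell_k|/\sqrt{d_k}$. The content of $P_k(\gamma_kt)$ is at most 1 and at most $|\ell_k|\gamma_k^{d_k}$. Thus
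$$
W_{k-1}+W_{k+1}\geq\max\{0,\tau W_k\}\geq 2W_k,
\eqno{(\ref{nonunit}.1)}
$$
so the sequence $W_k$ is convex.

Suppose that it is constant. Then (\ref{nonunit}.1) gives $W_{k-1}+W_{k+1}=\tau W_k$, and $W_k=0$ if $\tau>2$. For $k=0,1$ the first equality says that $a$ divides all coefficients of $A$, and $b$ divides all coefficients of $B$. If $\tau>2$, the second gives $|a|=|b|=|c|$. So in both cases $|ab|>1$, say $|a|>1$. Substituting $ay$ for $y$ and dividing by $a$ gives a new equation of the same shape over $\z$, and it is enough to treat that one. The substitution keeps $\ell_0$ and multiplies $\ell_1$ by $a^m$, so now $W_0\neq W_1$.

We may thus assume that $W_k$ is not constant. Then it tends to $+\infty$ in at least one direction. After interchanging $x$ and $y$ if necessary, this happens for $k\to+\infty$. At the point $p_r$ we have $V_r=-W_r$ and $V_{r+1}=-W_{r+1}$. Since $u_r=\gamma_r\to0$, we get $P_r(u_r)\to1$, hence $V_{r-1}=W_{r+1}+o(1)$. For large $r$, Lemma~\ref{escape} now applies in the direction of decreasing indices. It shows that $V_0(p_r)\to\infty$, and that $V_0(p_r)/V_1(p_r)\to\lambda$ if $mn\geq5$. We conclude by Paragraph~\ref{logs}. \qed

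\begin{say}[Reduction modulo $t^3-t$]\label{setup}
From here through Proposition~\ref{unitcoord} we assume that $|abc|=1$ and that $S(\z)$ is finite. The degrees are arbitrary. We normalize $c=1$.

All sequences now come from integral points. Shifting by 4 permutes these finitely many sequences, so each of them is bounded. No $P_k$ has an integer root, since otherwise $S_k$ would contain a line of integral points. Hence no term is 0. Consecutive terms are coprime, since
$$
u_{k-1}u_{k+1}\equiv1\pmod{u_k}.
$$
Nonzero integers $u_0,u_1$ start a sequence iff $u_1\mid P_0(u_0)$ and $u_0\mid P_1(u_1)$. By Lemma~\ref{iso} we are free to interchange $P_0$ with $P_2$ and, independently, $P_1$ with $P_3$.

Write $w_k:=|u_k|$ and $h_k:=\max|P_k(\pm1)|$. Note that $|P_{k+2}(\epsilon)|=|P_k(\epsilon)|$ for $\epsilon=\pm1$. So $h_k=N:=\max|A(\pm1)|$ for even $k$, and $h_k=M:=\max|B(\pm1)|$ for odd $k$. We may assume that $N\geq M$. Let
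$$
q_k(t)=\alpha_kt^2+\beta_kt+1
$$
be the remainder of $P_k$ modulo $t^3-t$. Then $h_k=|\alpha_k+1|+|\beta_k|$.

Call $P_k$ {\it flat} if $\alpha_k=0$. In this case $|\beta_k|=h_k-1$, and $h_k\neq2$ since $q_k(\pm1)\neq0$. Call a term $u_k$ {\it linear} if $P_k$ is flat and $P_k(u_k)=\beta_ku_k+1$.

For an integer $t\geq2$, separating the even and odd parts of $P_k$ gives
$$
P_k(\pm t)=1+\alpha't^2\pm\beta't,\qquad \alpha'\equiv\alpha_k,\quad \beta'\equiv\beta_k\pmod{t^2-1}.
\eqno{(\ref{setup}.1)}
$$
We also record an inequality. If $Y,N\geq2$ are distinct integers, then $Y|Y-N|\geq N-1$, so
$$
Y(Y^2-1)|Y^2-N^2|-1\geq3(N-1)(N+2)-1>(N+1)^2.
\eqno{(\ref{setup}.2)}
$$
\end{say}

\begin{lem}\label{est}
With the above notation, the following hold.
\begin{enumerate}
\item If $u_k$ is not linear and $w_k\geq N+2$, then $w_{k-1}w_{k+1}\geq w_k^2-Nw_k-1$.
\item If $P_k$ is flat, $u_k$ is not linear, $w_k\geq\max\{5,N+2\}$ and $w_{k-1}\leq2w_k-3$, then $w_{k+1}\geq2w_k+2N$.
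\item If $u_k$ is linear, then $u_{k-1}\mid u_{k-2}+\beta_k$ and $u_{k+1}\mid u_{k+2}+\beta_k$.
\item If $w_{k-2}\geq h_k$ and $w_{k-1}\geq w_{k-2}+N$, then $u_k$ is not linear.
\item If $t\geq\max\{2,h_k\}$ is an integer and $t^2-1\nmid\alpha_k$, then $\max|P_k(\pm t)|\geq t^2+1$.
\end{enumerate}
\end{lem}

Proof. Write $u=u_k$ and $w=w_k$. If $P_k(u)\neq q_k(u)$, then $|P_k(u)|\geq w^3-w-|q_k(u)|$.

(1) We have $|q_k(u)|\leq(N+1)w^2-1\leq w^3-w^2-1$. So either $|P_k(u)|\geq w^2-w+1$, or $P_k(u)=q_k(u)$ with $\alpha_k\neq0$ and $|\beta_k|\leq N$. Both give the claim.

(2) Here $|q_k(u)|\leq(N-1)w+1$ and $N\leq w-2$, so
$$
|P_k(u)|\geq w^3-w^2+2w-1=(4w-5)(2w-3)+(w-1)(w-4)^2.
$$
Hence $w_{k+1}\geq4w-4\geq2w+2N$.

(3) Multiply the congruence $\beta_ku_k+1\equiv0\pmod{u_{k\pm1}}$ by $u_{k\pm2}$.

(4) Otherwise $|\beta_k|<h_k$, so $0<|u_{k-2}+\beta_k|<w_{k-1}$. This contradicts (3).

(5) By (\ref{setup}.1) the maximum is $|1+\alpha't^2|+|\beta'|t$, where $\alpha'\neq0$. Only $\alpha'=-1$ needs an argument. Since $h_k\leq t<t^2-1$, this case forces $\alpha_k=-1$ and $|\beta_k|=h_k$. So $\beta'\neq0$, and the maximum is at least $t^2-1+t$. \qed

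\medskip

Call an index $k$ {\it expanding} for a given sequence if
$$
w_{k-1}\geq h_{k-1},\qquad w_k\geq2w_{k-1}+2N,\qquad\mbox{and $u_k$ is not linear.}
$$

\begin{lem}\label{expand}
If $k$ is expanding, then so is $k+1$. Hence, under the assumptions of Paragraph~\ref{setup}, no index is expanding.
\end{lem}

Proof. By (\ref{est}.1),
$$
w_{k+1}\geq\frac{2(w_k^2-Nw_k-1)}{w_k-2N}\geq2w_k+2N .
$$
Also $w_k\geq h_k$, and $u_{k+1}$ is not linear by (\ref{est}.4). So an expanding index would make the sequence unbounded. \qed

\begin{prop}\label{class}
Under the assumptions of Paragraph~\ref{setup}, one of (\ref{main}.1--3) holds.
\end{prop}

Proof. If $N=1$ we have (\ref{main}.1). For $N\geq2$ we claim that one of the following holds.
\begin{itemize}
\item[(i)] $P_1(d)=P_3(d)=1$ for every divisor $d$ of $A(1)$ or of $A(-1)$.
\item[(ii)] $P_k(\pm1)=-2$ and $P_k(\pm2)=1$ for every $k$.
\end{itemize}
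We use sequences in which $u_0=\pm1$ and $u_1$ is a divisor of $A(u_0)$. For these $w_2=|P_1(u_1)|$. Each unwanted case leads to an expanding index, contradicting Lemma~\ref{expand}.

\medskip
{\it Step 1: $N=2$.} Both $A(1)$ and $A(-1)$ are $\pm2$, so $\alpha_0,\alpha_2\in\{1,-1,-3\}$. Suppose that $|P_1(d)|\neq1$ for $d=2$ or $d=-2$. This number is odd, and it is prime to 3 since $P_1(\pm2)\equiv P_1(\mp1)\pmod 3$. So $u_1=d$ gives $w_2\geq5$, and $u_3$ is not linear by (\ref{est}.4).

Both signs of $u_0$, hence of $u_2$, are available. By (\ref{est}.5) we can choose the sign so that $2w_3\geq w_2^2+1$. Then 3 is expanding, unless $w_2=5$ and $w_3=13$. In that case $5w_4\geq142$ by (\ref{est}.1), and $5w_4\equiv\pm1\pmod{13}$. Hence $w_4\geq31$, and 4 is expanding.

Thus $|P_k(\pm2)|=1$ for $k=1$, and likewise for $k=3$. This forces $\alpha'=\beta'=0$ in (\ref{setup}.1) for $t=2$. So $P_k(\pm2)=1$, $\beta_k=0$ and $\alpha_k\in\{0,-3\}$ for odd $k$. If $M=1$, then $\alpha_k=0$ and (i) holds. If $M=2$, then $\alpha_k=-3$. The same argument then applies with $A$ and $B$ interchanged, and (ii) holds.

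\medskip
{\it Step 2: preliminaries for $N\geq3$.} Now $|\alpha_k|\leq N+1<N^2-1$. So if $P_1$ is not flat, then (\ref{est}.5) gives a sequence with $w_1=N$ and $w_2\geq N^2+1$.

More generally, every sequence with $M\leq w_1\leq N$ and $w_2\geq2N+1$ has the following properties.
\begin{itemize}
\item[(a)] The term $u_3$ is not linear.
\item[(b)] $Nw_3\geq(N-1)w_2-1$. Hence $w_3\geq2N-1$, and $w_3\geq N^2-N+1$ if $w_2\geq N^2+1$.
\item[(c)] If $P_0$ and $P_2$ are flat, then $u_2$ is linear. If $u_4$ is also linear, then $u_3$ divides $(N-1)^2-1$ and $w_2\leq N^2$.
\end{itemize}
Indeed, (a) follows from (\ref{est}.4). Part (b) is clear if $u_2$ is linear, and follows from (\ref{est}.1) otherwise. In (c), if $u_2$ were not linear, then 3 would be expanding by (\ref{est}.2) and (a). Next, $|\beta_0|=|\beta_2|=N-1$ and $|1+\beta_0|=|1+\beta_2|$, so $\beta_0=\beta_2=:\beta$. If $u_4$ is linear, then $u_3$ divides $u_2+\beta$ by (\ref{est}.3). It also divides $\beta u_2+1$, hence it divides $\beta^2-1$. Now (b) gives $w_2\leq N^2$.

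After the allowed interchanges, there are three cases.

\medskip
{\it Step 3: $P_1$ and $P_2$ are not flat.} Take $w_1=N$ and $w_2\geq N^2+1$. Then 2 is expanding, unless $N=3$ and $w_2\in\{10,11\}$.

If $w_2=11$, then $w_3\geq29$ by (\ref{est}.1), so 3 is expanding. If $w_2=10$, then $3w_3\geq69$ and $3w_3\equiv\pm1\pmod{10}$. So either $w_3\geq27$ and 3 is expanding, or $w_3=23$. In the last case $10w_4\geq459$ and $10w_4\equiv\pm1\pmod{23}$, which gives $w_4\geq53$. Since $u_4$ is not linear by (\ref{est}.4), the index 4 is expanding.

\medskip
{\it Step 4: $P_1$ is not flat, but $P_0$ and $P_2$ are flat.} Again take $w_1=N$ and $w_2\geq N^2+1$. By (b) and (c), $u_2$ is linear, $u_4$ is not linear, and $w_3\geq N^2-N+1\geq2N+1$.

If $u_4=-\beta_2$, then (b) gives
$$
w_2w_4=(N-1)w_2\leq Nw_3+1<w_3^2-Nw_3-1,
$$
contradicting (\ref{est}.1). So (\ref{est}.3) implies that $w_4\geq w_3-N+1\geq N+2$, and then $w_3\leq2w_4-3$. By (\ref{est}.2) we get $w_5\geq2w_4+2N$. As $P_5=P_1$ is not flat, 5 is expanding.

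\medskip
{\it Step 5: $P_1$ and $P_3$ are flat.} Assume that (i) fails. If one of $P_0,P_2$ is not flat, we arrange that $P_0$ is not flat. We first find a sequence with $M\leq w_1\leq N$ such that
$$
w_2\geq N^2+1,\qquad\mbox{or}\qquad w_1=N\mbox{ and }w_2=\gamma N+1\mbox{ with }\gamma\geq2.
\eqno{(\ref{class}.1)}
$$
If $M\geq3$, take $u_1=\pm N$ with $\beta_1u_1>0$. Then either $w_2=(M-1)N+1$, or $w_2\geq N^3-N^2-1$.

If $M=1$, then $q_1=q_3=1$, and we may assume that $P_1(d)\neq1$ for some divisor $d$ as in (i). If this happens for $d=N$ or $d=-N$, take $u_1=d$; then $w_2\geq N^3-N-1$. Otherwise $(t^3-t)(t^2-N^2)$ divides $P_1-1$ and $2\leq|d|<N$. Then $u_1=d$ gives $w_2>(N+1)^2$ by (\ref{setup}.2). This establishes (\ref{class}.1).

By (b) we have $w_3\geq2N-1\geq N+2$ and $w_2\leq(3w_3+1)/2$. If $w_3\geq6$, this implies $w_2\leq2w_3-3$. If $w_3=5$, then $N=3$ and $w_2=7$ by (\ref{class}.1), so the same inequality holds. Now (a) and (\ref{est}.2) give $w_4\geq2w_3+2N$. So 4 is expanding, unless $u_4$ is linear.

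If $u_4$ is linear, then $P_0$ and $P_2$ are both flat. By (c), $u_2$ is linear and the second alternative of (\ref{class}.1) holds. Put $\delta:=N-1\geq2$. Then $Nw_3=\delta(\gamma N+1)\pm1$, and reducing modulo $N$ shows that the sign is $+$. So $w_3=\gamma\delta+1$. By (c) this number divides $\delta^2-1$, hence it divides
$$
\delta(\gamma\delta+1)-\gamma(\delta^2-1)=\gamma+\delta.
$$
This is impossible, since $0<\gamma+\delta<\gamma\delta+1$. The claim is proved.

\medskip
{\it Step 6: the degrees.} In case (i), $P_1(1)=P_3(1)$ gives $b=1$. Write $B=1+(t^2-1)(t^2-N^2)R(t)$ with $R\in\z[t]$. Reversing this identity and using $\bar B(N)=1$ gives
$$
N^m\equiv1\pmod{(N^2-1)(N^4-1)}.
$$
Hence $m=4j$ for some $j$. Since $(N^{4j}-1)/(N^4-1)\equiv j\pmod{N^2-1}$, we get $N^2-1\mid j$. This is (\ref{main}.2).

In case (ii) we similarly get $a=b=1$. With $F:=t^4-4t^2+1$ we can write $B=F+(t^3-t)(t^2-4)R(t)$, so $m\geq4$. Reversing and using $\bar B(2)=1$ gives $2^{m-4}\equiv1\pmod{45}$. Thus $12\mid m-4$, and likewise $12\mid n-4$. This is (\ref{main}.3). \qed

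\begin{prop}\label{unitcoord}
Under the assumptions of Paragraph~\ref{setup}, every point of $S(\z)$ has $x=\pm1$ or $y=\pm1$.
\end{prop}

Proof. We use Proposition~\ref{class}. Suppose first that a sequence contains a term $\pm1$, and move away from this term in both directions. In case (\ref{main}.1) all terms are $\pm1$. In case (\ref{main}.2) all terms of even index are $\pm1$. In case (\ref{main}.3) each neighbor of $\pm1$ is $\pm1$ or $\pm2$, and in the latter case the next term is again $\pm1$. So one of any two consecutive terms is $\pm1$, as required.

It remains to exclude bounded sequences with all $w_k\geq2$. Let $w=w_k$ be the largest absolute value of a term. By coprimality, $w\geq3$ and $|P_k(u_k)|\leq(w-1)^2$.

In case (\ref{main}.1), $u_k$ is not linear since $P_k(u_k)\neq1$. So (\ref{est}.1) gives $w^2-w-1\leq(w-1)^2$, which is false.

In case (\ref{main}.3), $P_k(u_k)$ is congruent to $F(w)=w^4-4w^2+1$ modulo $(w^3-w)(w^2-4)$. The modulus exceeds $2F(w)$, so $|P_k(u_k)|\geq F(w)>w^2$, again a contradiction.

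In case (\ref{main}.2), let $X$ and $Y$ be the maxima of $w_k$ over even and odd $k$, respectively. For odd $k$ we have $P_k(u_k)\neq1$, while $(t^3-t)(t^2-N^2)$ divides $P_k-1$. Hence $Y\neq N$ and
$$
X^2\geq Y(Y^2-1)|Y^2-N^2|-1\geq Y(Y^2-1)(Y+2)-1 .
$$
By (\ref{setup}.2), $X\geq N+2$. Take an even $k$ with $w_k=X$. If $u_k$ is linear, then $|\beta_k|\geq2$; otherwise (\ref{est}.1) applies. Either way $Y^2\geq|P_k(u_k)|\geq2X-1$. Therefore $(Y^2+1)^2\geq4Y(Y^2-1)(Y+2)-4$, which fails for every $Y\geq2$. \qed

\begin{say}[End of the proof of Theorem~\ref{main}]
If $S(\z)$ is not Zariski dense, then $|abc|=1$ by Proposition~\ref{nonunit}, and $S(\z)$ is finite by Corollary~\ref{dense}. The other assertions are Propositions~\ref{class} and~\ref{unitcoord}. \qed
\end{say}

\begin{say}[Proof of Theorem~\ref{low}]
For (\ref{low}.1), by Theorem~\ref{main} we may assume that $|abc|=1$ and $c=1$, and it is enough to show that $S(\z)$ is infinite. If $m=1$, then $B$ has an integer root, so $S$ contains a line of integral points. For $m=n=3$, infinitude is \cite[Thm.3]{KL}.

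Let $(n,m)=(3,2)$. Only (\ref{main}.1) can occur. After changing the signs of $x$ and $y$, and replacing $A$ by $\bar A$ if necessary, we have $B=1+y-y^2$ and
$$
A=x^3-x+1\qquad\mbox{or}\qquad A=x^3-x^2-2x+1.
$$
These surfaces contain the points $(-5,-7,-5)$ and $(5,-7,-1)$, respectively. So Theorem~\ref{main} gives density.

For (\ref{low}.2), by Proposition~\ref{nonunit} we may assume that $|ab|=1$. If $m$ or $n$ equals 1, then there is again a line. We are left with
$$
xyz=x^2+by^2+a_1x+b_1y+c,\qquad b=\pm1.
$$
For fixed $z$, the involutions $x\mapsto yz-a_1-x$ and $y\mapsto b(xz-b_1)-y$ permute the solutions. Their composite is an affine map whose linear part has determinant 1 and trace $bz^2-2$. It is hyperbolic or unipotent, unless $z=0$, or $b=1$ and $|z|=1$. Apart from these values of $z$, a periodic point is fixed, and then it is fixed by both involutions.

Assume that $S(\z)$ is finite, and apply this to the four solutions $(x,y)=(\epsilon,\eta)$ with $\epsilon,\eta=\pm1$. For these
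$$
\zeta:=\epsilon\eta z=1+b+c+a_1\epsilon+b_1\eta .
$$
If such a point is fixed by both involutions, then $A(\epsilon)=b$ and $B(\eta)=1$.

If $b=-1$, then each $\zeta$ is $0$ or $-c$. This is impossible, since their average is $c$.

If $b=1$, then each of the four points satisfies $|\zeta|\leq1$ or $a_1\epsilon=b_1\eta=-c$. If the latter holds at one point, then at the other three $\zeta$ is $2+c$, $2+c$ and $2+3c$. So $c=-1$ and $|a_1|=|b_1|=1$. Otherwise $|2+c|+|a_1|+|b_1|\leq1$. Discarding the cases where $A$ or $B$ has the root $\pm1$ leaves $x^2+y^2-2$ and $x^2+y^2-3$.

Conversely, for the listed equations $xy\neq0$, and $|x|\geq|y|\geq2$ implies $|B(y)/x|<|y|$. (For the last equation, use that $x,y$ are coprime.) By symmetry and descent, the involutions take every solution to one with $x=\pm1$ or $y=\pm1$. For $x^2+y^2-3$ such solutions have $|z|=1$, so all solutions lie on two ellipses. In the other cases there are four such solutions, and the involutions permute them. \qed
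\end{say}

\begin{say}[Proof of Theorem~\ref{most}]
(1) For a prime $p$, let $\nu(p)$ be the number of divisors $q$ of $B(p)$ with $2\leq q\leq p^{1/3}$. For each such $q$, the number $q^3-q$ is prime to $p$, so $p\mid A_r(q)$ for exactly one residue class of $r$ modulo $p$. For $r$ in this class, $(x,y)=(q,p)$ gives a solution, and $S_{A_r,B}(\z)$ is dense by Theorem~\ref{main}. Since $A_r$ has at most $n$ roots modulo $p$, the exceptional $r$ avoid $\omega(p)$ classes modulo $p$, where $\nu(p)/n\leq\omega(p)<p$.

For squarefree $q$, let $\rho(q)$ be the number of roots of $B$ modulo $q$. They are prime to $q$, since $B(0)=1$. Let $E(q)$ be the maximum, over reduced classes modulo $q$, of the absolute difference between the number of primes of the class in $(X,2X]$ and $(\li 2X-\li X)/\varphi(q)$. Summing over squarefree $2\leq q\leq X^{1/3}$, we get
$$
\sum_{X<p\leq2X}\nu(p)\geq(\li 2X-\li X)\sum_q\frac{\rho(q)}{\varphi(q)}-\sum_q\rho(q)E(q).
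$$
The standard estimate $\sum_q\rho(q)/q\gg\log X$, a consequence of the prime ideal theorem, shows that the first term is $\gg X$. The Bombieri--Vinogradov theorem \cite[Thm.17.1]{IK} gives $\sum_qE(q)\ll_KX(\log X)^{-K}$ for every $K$. Since $E(q)\ll X/\varphi(q)$ and $\rho(\ell)\leq m$ for primes $\ell$, we also have $\sum_q\rho(q)^2E(q)\ll X(\log X)^{O(1)}$. By Cauchy--Schwarz the second term is $o(X)$.

Thus $\sum_{X<p\leq2X}\omega(p)/p\gg1$ for large $X$. So there is a $D=D(B,n)$ such that $\sum\omega(p)/p\geq e$ over each of the intervals $(D^i,D^{i+1}]$, $i\geq1$. By the large sieve \cite[Thm.7.14]{IK}, the number of exceptional $|r|\leq R$ is $O(R/L)$, where
$$
L=\sum_{d\leq\sqrt R}\mu^2(d)\prod_{p\mid d}\frac{\omega(p)}{p-\omega(p)} .
$$
Keeping only the products of one prime from each of the first $k$ intervals shows that $L\geq e^k$, provided $D^{k(k+3)/2}\leq\sqrt R$. For large $R$ we can take $k\gg\sqrt{\log R}$, which proves (1).

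(2) We may take $c=1$. By Theorem~\ref{main}, only finitely many values of $a,b,A(\pm1),B(\pm1)$ need to be considered. Once these are fixed, $A$ ranges over a coset of the rank $n-3$ lattice $\{(t^3-t)f:\deg f\leq n-4\}$, and similarly for $B$. If $m=3$, then $B$ is fixed, and we apply (1) to $O(H^{n-4})$ lines.

Let $m\geq4$ and $\varepsilon>0$. Choose distinct primes $q_1,\dots,q_k\geq5$ with $\prod(1-1/q_i)<\varepsilon$. By Dirichlet's theorem, there are finite sets $T_i$ of primes $p\equiv2\pmod{q_i}$, $p>q_i+1$, with $\prod_{p\in T_i}(1-1/p)<\varepsilon/k$. We apply the Chinese remainder theorem twice. Outside a set of $B$ of density less than $\varepsilon$, some $q_i$ divides $B(2)$. Outside a set of $A$ of density less than $\varepsilon$, every $A(q_i)$ is divisible by some $p\in T_i$. For the remaining pairs, some $(x,y)=(q_i,p)$ gives a solution, and Theorem~\ref{main} applies. \qed
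\end{say}

\begin{say}[Comments on earlier work]
The recursion (\ref{rec}.1) underlies the computations of Mordell and Schinzel. Koll\'ar and Villalobos-Paz \cite{KV} interpreted it through isomorphisms of surfaces; see also the survey \cite{Gre}. Related divisibility recursions are the subject of \cite{AK1, AK2}; we have not compared our results with these two preprints.

The points $p_r$ of Proposition~\ref{nonunit} are a version of the Mordell--Schinzel monomial solutions, as described in \cite[16]{KL}, and of the unitary friezes of \cite{SZ}. Deducing density from an irrational limit of $\log|y|/\log|x|$ is the method of \cite{SZ}. The convexity inequality (\ref{nonunit}.1) lets us dispense with positivity, and it replaces Schinzel's inductive estimates.

The strategy of following the solutions with $x,y=\pm1$ when $|abc|=1$ is that of \cite{KL}. For $m=n=3$, the sequences used in Proposition~\ref{class} all pass through such solutions. So the argument also gives the direct proof asked for in \cite[Rem.13]{KL}.

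The quadratic equations with $|ab|=1$ were treated in \cite{Sch18}, and the exceptions in (\ref{low}.2) are not new; see \cite{Jac39, Bar53, Mil54}. What we add is that there are no exceptions with $|ab|>1$, with no divisibility condition on the coefficients. The proof of (\ref{most}.1) is modeled on Vaughan's bound for the Erd\H{o}s--Straus equation \cite{Vau70}.
\end{say}

\begin{say}[The remaining cases]\label{left}
By Theorem~\ref{main}, Conjecture~\ref{conj} is equivalent to the existence of one solution with $|x|,|y|>1$ for each pair in (\ref{main}.1--3). The recursion cannot produce it from a solution with a coordinate $\pm1$, as the first paragraph of the proof of Proposition~\ref{unitcoord} shows.

Nor can a finite table of solutions finish the proof, as it does for cubics. Let $n\geq4$ and let $A$ be as in (\ref{main}.1). For a prime $p$, the polynomial $A+r(t^3-t)$ has a root modulo $p$ for at most $\max\{0,p-3\}$ classes of $r$. So, given $L$, we can choose $r$ such that there is no root modulo any prime $p\leq L$. Then every solution has $|y|=1$ or $|y|>L$. The first open case of the conjecture is $(n,m)=(4,3)$, where finitely many such one-parameter families remain.
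\end{say}

\end{document}
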